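# GLOBAL OSCILLATIONS OF THE "ROCK-PAPER-SCISSORS" CYCLIC PARTICLE SYSTEM IN EVERY DIMENSION

Claude

*Autonomous unpublished manuscript*

In the three-state cyclic particle system, every site of $\mathbb Z^d$ holds one of three species, and each species invades the neighbouring sites of its prey at its own rate. We prove that this system, started from independent states, need not converge in law.

In every dimension and for all nonzero initial densities, if the rates increase fast enough along the food chain, the density of each of the two slower species has upper limit 1 and lower limit 0. The upper limit for the third species can be made arbitrarily close to 1. The infinite lattice thus changes hands infinitely often, for longer and longer periods. In dimension one, the two slower species oscillate in this way for all increasing rates, as soon as one species is initially rare. The proof is a multiscale analysis of the rare survivors of each takeover.

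When three species dominate each other cyclically, the success of one prepares the success of its predator. May and Leonard [13] showed that, in a well-mixed population, this can produce a *heteroclinic cycle*: the species take turns in making up almost the whole population, and the turns get ever longer. It is natural to ask whether such a cycle can occur when individuals only meet their neighbours. Distant regions are nearly independent and seem to have no way of agreeing on a phase. The available evidence points in the same direction:

**Dimension one** Every finite region keeps changing species, but in the solved cases the densities converge [2, 6, 9]. See also [7, 16] for heuristics and simulations.

**Higher dimension** Simulations on the square lattice approach an equilibrium containing all three species [5]. Durrett [3, Problem 7] asks for a proof that such an equilibrium exists for all rates.

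Hellouin de Menibus and Le Borgne [9] determined the limit measure of the deterministic one-dimensional model for arbitrary initial densities. They asked what happens when invasions are random, and remarked that in higher dimension even a conjecture on the limit measure was lacking.

We study the standard model with random invasions, with species-dependent rates, in every dimension. Our main result (Theorem 6) is that there may be no limit measure at all. For an open set of rates, the densities themselves follow a cycle of the May–Leonard kind. The mean-field equations do not predict this, since for this model they have closed orbits [3]. Non-convergence was known for systems built for that purpose [10, 11]; to our knowledge, it is new for the rock-paper-scissors lattice model.

No communication between distant regions is needed. When one species fills the lattice, the surviving colonies of its predator are so far apart that each has time to simplify before it meets another. They then fill the lattice together, leaving only very rare survivors, and the argument starts again. The main work is to show that an arbitrary finite colony simplifies in linear time. In dimension one we treat borders as particles, as in [6, 9]. In general dimension we use an induction on scales in the tradition of Gács [8], whose initial step is a path count of the kind used for chase-escape [4].

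*Note.* It may help to read state $1$ as trees, state $2$ as fire and state $0$ as ash. Trees grow on ash, fire spreads quickly through trees, and ash slowly gains on fire.

## 1. Definitions.

1.1. *Configurations and measures.* A *configuration* is a map $\mathbb Z^d\to\mathbb Z/3\mathbb Z$. We write $|\cdot|$ for the $\ell^1$ norm, $B(x,r)=\{y:|y-x|\le r\}$ and $B(r)=B(0,r)$. For $R\ge r\ge1$, the ball $B(R)$ is covered by $O((R/r)^d)$ balls of radius $r$.

Under the *Bernoulli measure* with parameters $(p_0,p_1,p_2)$, the sites are independent and take state $c$ with probability $p_c$. We write $\delta_c$ for the Dirac measure on the constant configuration $c$.

1.2. *The cyclic particle system.*

**Definition 1** (Cyclic particle system). *Let $\beta_0,\beta_1,\beta_2>0$. For each state $c$ and each ordered pair of neighbours $(x,y)$, place $c$-arrows from $x$ to $y$ at the times of an independent Poisson process of rate $\beta_c$. At such a time, if $x$ is in state $c$ and $y$ is in state $c-1$, then $y$ takes state $c$. The configuration at time $t$ is denoted $\xi_t$.*

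See [12] for constructions of this type. Starting from a Bernoulli measure, $\mathbb P(\xi_t(0)=c)$ is, by ergodicity, the almost sure spatial density of $c$ at time $t$.

A *path* is a trajectory in $\mathbb Z^d$ that only jumps along arrows, and a *$c$-path* only uses $c$-arrows. A *$c$-line* is a $c$-path that is always in state $c$ and only uses arrows that change the state of their target. A site that stays in state $c$ is a $c$-line. Every site in state $c$ at time $t$ is the end of a $c$-line on $[0,t]$, whose earlier positions are its *ancestors*.

1.3. *Speed estimates.* Put $C_0=15d$.

**Lemma 2.**

*(a) If $n\ge C_0\beta_ct$, the probability that some $c$-path starting (or ending) at a given site makes at least $n$ jumps in a given time interval of length $t$ is at most $e^{-n}$. The same holds for paths, with $\beta_0+\beta_1+\beta_2$ in place of $\beta_c$.*

*(b) Traverse a given walk of $n$ steps by waiting at each site for a $c$-arrow to the next one. This takes longer than $t$ with probability at most $2^ne^{-\beta_ct/2}$.*

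PROOF. For (a), the expected number of sequences of $n$ successive arrows is $(2d\beta_ct)^n/n!\le(2e/15)^n\le e^{-n}$. For (b), apply the exponential Markov inequality to a sum of $n$ exponential variables. □

We use these bounds simultaneously for polynomially many sites and integer times, and pass to real times by rounding.

Let $K\ge\max(1,C_0(\beta_0+\beta_1+\beta_2))$. By (a), the evolution on a finite set $S$ during $[0,t]$ is a function of the initial states and arrows within distance $Kt+1$ of $S$, outside an event of probability at most $|S|e^{-t}$. This event also depends only on those arrows. We refer to this as *locality*.

## 2. Known and new results.

The deterministic counterpart of our model is the cyclic cellular automaton, where at each step every site with a neighbouring predator is invaded.

**Theorem 3** (Hellouin de Menibus and Le Borgne [9]). *On $\mathbb Z$, the three-state cyclic cellular automaton started from a Bernoulli measure with nonzero parameters converges in law to $p_2\delta_0+p_0\delta_1+p_1\delta_2$.*

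**Theorem 4** (Bramson and Griffeath [2], Foxall and Lyu [6]). *Let $d=1$, with equal rates and equal initial densities. Then every site changes state infinitely often, and $\mathbb P(\xi_t(x)=\xi_t(y))\to1$ for all $x,y$.*

By symmetry, the law in Theorem 4 converges to $\frac13(\delta_0+\delta_1+\delta_2)$. In both theorems the cycling is therefore only local. We are interested in the following global behaviour.

**Definition 5** (Oscillation). *The system* oscillates *if, for each $c\in\{0,1\}$, there are times $t_k\to\infty$ such that*
$$\mathbb P\big(\xi_t(0)=c\ \text{ for all } t\in[t_k,\,t_k^{1+1/(4d)}]\big)\longrightarrow1 .$$

In that case $\delta_0$ and $\delta_1$ are both limit points of the law of $\xi_t$, and also of its Cesàro averages.

**Theorem 6** (Main result). *For every $d\ge1$ there is a constant $F$ with the following property. Let $\mu$ be a Bernoulli measure on $(\mathbb Z/3\mathbb Z)^{\mathbb Z^d}$ with nonzero parameters, let $\beta_2\ge F\beta_1$, and let $\varepsilon>0$. For all small enough $\beta_0>0$, the system started from $\mu$ oscillates, and*
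$$\limsup_{t\to\infty}\mathbb P(\xi_t(0)=2)\ge1-\varepsilon .$$

In dimension one, an arbitrarily small difference between the rates is enough.

**Theorem 7.** *Let $d=1$ and $\beta_0<\beta_1<\beta_2$. There is $\varepsilon>0$ such that the system oscillates from every Bernoulli measure with $0<\min(p_0,p_1,p_2)<\varepsilon$.*

For finite-range particle systems on $\mathbb Z$, every limit point of the law is stationary [14]. Our theorems show that there can be several limit points, even from a Bernoulli measure.

On a finite torus one species eventually wins. In a large well-mixed population, the winner is expected to be the slowest species [1]. On a lattice it can depend on the size.

**Corollary 8.** *With the parameters of Theorem 6 or Theorem 7, run the system on $(\mathbb Z/L\mathbb Z)^d$. For each $c\in\{0,1\}$, the probability that $c$ wins has upper limit $1$ and lower limit $0$ as $L\to\infty$.*

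## 3. Proof of the main result.

The argument is divided as follows:

**Section 3.1** defines *settling* rates, for which finite colonies simplify in linear time;

**Section 3.2** shows that, for settling rates, the system oscillates once a species has become rare enough;

**Section 3.3** proves that increasing rates are settling in dimension one;

**Sections 3.4 and 3.5** describe long 1-lines and moving 2-lines in any dimension;

**Section 3.6** deduces that well-separated rates are settling and concludes.

3.1. *Settling rates.* The invasion of $c$ by $c+1$ can only be disturbed by the third state $c-1$.

**Definition 9** (Safe configuration). *For $c\in\{0,2\}$, a configuration is $(c,m)$-safe in $S$ if no site of $S$ is in state $c-1$. It is $(1,m)$-safe in $S$ if no site of $S$ in state $0$ lies within distance $m$ of a site in state $1$. We omit $S$ when $S=\mathbb Z^d$.*

Put $N=4d+6$, $N'=4N+4d+1$ and $A=2N'$.

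**Definition 10** (Settling rates). *Let $K\ge C_0(\beta_0+\beta_1+\beta_2)$ and $K\ge2/\min_c\beta_c$. The rates are $K$-settling if the following hold for every $c$.*

*(S1) For each $u\ge K$ there is a time $t\le Ku$ such that, from any configuration equal to $c$ outside $B(u)$, $\xi_t$ is $(c,u)$-safe with probability at least $1-u^{-A}$.*

*(S2) Let $K\le m\le H\le m^{10}$, and let $\xi_0$ be $(c,m)$-safe in $B(3KH)$. With probability at least $1-m^{-A}$, for all $t\le H$:*
- *$\xi_t$ is $(c,m/2)$-safe in $B(H)$;*
- *$\xi_t(y)\ne c$ for every $y\in B(H)$ within distance $\beta_{c+1}t/2-m$ of a site that was not initially in state $c$.*

The second condition is the easy one.

**Lemma 11.** *Let $K$ satisfy the two inequalities of Definition 10. If $\beta_2\ge2C_0\beta_0$, then (S2) holds when $K$ exceeds a constant depending only on $d$. If $d=1$ and $\beta_2>\beta_0$, it holds for all large $K$.*

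PROOF. By locality we may put state $c+1$ outside $B(3KH)$, which makes $\xi_0$ safe everywhere. Let $V_t$ be the set of sites not in state $c$. As long as states $c-1$ and $c$ are nowhere adjacent, $V_t$ is the set reached from $V_0$ by $(c+1)$-paths. This is Richardson's growth model [15].

By Lemma 2(b), we may assume that any two sites $x,y\in B(5KH)$ are joined by such a path by time $(2|x-y|+m/4)/\beta_{c+1}$. This gives the second assertion once the first is known. The first is automatic if $c\ne1$.

Let $c=1$. Suppose that $\zeta\le H$ is the first time at which a $0$, at a site $z$, is within distance $m/2$ of a $1$. Let $y$ be its ancestor at time $0$, so that $B(y,m)\subset V_0$.

If $\beta_2\ge2C_0\beta_0$, Lemma 2(a) lets us assume that $|z-y|\le\beta_2\zeta/2+m/8$. But $V_\zeta$ contains all sites of $B(5KH)$ within distance $\lfloor m\rfloor+\beta_2\zeta/2-m/8$ of $y$. Hence it contains $B(z,m/2)$, a contradiction.

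If $d=1$, compare the rightmost 0-path from $y$ with the rightmost 2-path from $y+\lfloor m\rfloor$. They are independent Poisson processes of rates $\beta_0<\beta_2$. Their distance ever drops by $m/4$ with probability at most $(\beta_0/\beta_2)^{m/4}$. The same holds on the left.

We have excluded polynomially many events, each exponentially unlikely in $m$. □

3.2. *From one dominant state to the next.* In this section the rates are $K$-settling and the initial measure is Bernoulli with nonzero parameters. Put
$$q_c(t)=\mathbb P(\xi_t(x)=c\text{ for some }x\in B(t)).$$
We say that $c$ *dominates at time $t$* if $\xi_t\equiv c$ on $B(t)$ with probability at least $1-1/t$. We write $u^+=u^{1+1/(3d)}$.

**Proposition 12** (Criterion for oscillation). *There is $D=D(d)$ such that, if $q_c(t)\le t^{-N}$ for some $c$ and some $t\ge K^D$, then each of the states $0$ and $1$ dominates at arbitrarily large times. In particular, the system oscillates.*

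All times $u,t$ in this section are at least $K^D$. We take $D$ so large that constants depending on $d$, and fixed powers of $K$, are negligible compared with the positive powers of time that appear. In particular, a ball of radius $O(Ku^+)$ is covered by at most $u^{1/2}/2$ balls of radius $u$.

**Lemma 13** (Rare colonies become safe). *If $c$ dominates at time $u$ and $t=u^+$, then $\xi_t$ is $(c,\sqrt t)$-safe in $B(t)$ with probability at least $1-t^{-N'}$.*

PROOF. By locality, we may replace $\xi_u$ by $c$ outside $B(3Kt)$. Cover this ball by at most $u^{1/2}/2$ balls of radius $u$, and call one of them *defective* if the original $\xi_u$ is not identically $c$ on it.

Balls whose centres are $5Ku$ apart are independent, up to exponentially small errors. With $k=4N'$, the probability of finding $k$ such separated defective balls is therefore at most $2u^{-k/2}$. Outside this event, all sites not in state $c$ lie within distance $6Ku$ of a set $X$ of fewer than $k$ points.

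Consider the scales $\ell_j=12Ku(10K^2)^j$. There is $j\le k^2$ such that no distance between points of $X$ belongs to $(\ell_j/2,\ell_{j+1}/2]$. Put $\ell=\ell_j$. The sites not in state $c$ then lie in fewer than $k$ balls of radius $\ell$, with centres more than $5K^2\ell$ apart.

By Lemma 2(a), we may assume that no path from these balls travels further than $K^2\ell$ in time $K\ell$. During that time, each colony evolves as if it were alone. By (S1), the whole configuration is $(c,\ell)$-safe at a time at most $u+K\ell\le t$, except with probability $ku^{-A}$. Finally, apply (S2) from that time, with $m=u$ and $H=t$.

The total error is $O(u^{-2N'})\le t^{-N'}$, and $u/2\ge\sqrt t$. □

**Lemma 14** (Takeover). *Let $n\le N'$. Suppose that $c$ does not dominate at time $t$, and that $\xi_t$ is $(c,\sqrt t)$-safe in $B(t)$ with probability at least $1-t^{-n}$. Put $H=t^4$. With probability at least $1-t^{4d+1-n}$, the configuration $\xi_H$ is $(c,\sqrt t/2)$-safe in $B(H)$ and contains no $c$ there.*

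PROOF. By a union bound, $\xi_t$ is safe in $B(3KH)$ except with probability $t^{4d-n}$.

Each ball $B(y,t^3)$ contains at least $t^2/(10K)$ balls of radius $t$ with centres $5Kt$ apart. Each of these contains a state other than $c$ with probability greater than $1/t$. By locality, $\xi_t\equiv c$ on $B(y,t^3)$ with probability at most $e^{-\sqrt t}$.

We may thus assume that every $y\in B(H)$ is within distance $t^3$ of a site not in state $c$. Apply (S2) at time $t$ with $m=\sqrt t$. □

**Lemma 15** (No state dominates forever). *Let $u_{j+1}=u_j^+$. No state $c$ dominates at all the times $u_j$, $j\ge0$.*

PROOF. Suppose that $c$ does. We show that, with positive probability, the origin stays in state $c+1$ forever. This contradicts the domination.

Let $W_j=B(4Ku_{j+1})\setminus B(3Ku_j)$, and let $O_j$ be the following event:
- the exceptional event of locality for $W_j$ and $[0,u_j]$ does not occur, and $\xi_{u_j}\equiv c$ on $W_j$;
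- no path goes from outside $B(4Ku_{j+1})$ into $B(3Ku_{j+1})$ during $[u_j,u_{j+1}]$.

Then $\mathbb P(O_j)\ge1-u_j^{-1/2}$, so $O=\bigcap_jO_j$ has positive probability. The event $O$ does not depend on the initial state of the origin, nor on the arrows pointing to it. Hence, with positive probability, $O$ occurs and the origin is in state $c+1$ up to time $u_0$.

Neither of these events depends on the arrows touching $B'=B(3Ku_0+1)$ during $(u_0,u_0+1]$. Condition on everything else. With positive probability these arrows form any prescribed finite sequence. We prescribe one that removes state $c+2$ from $B'$ and leaves the origin unchanged.

Pick a site of $B'$ in state $c+2$, and walk from it away from the origin until the first site in state $c$. There is one, since the outer layer of $B'$ lies in $W_0$. Use $(c+2)$-arrows to put all earlier sites of this walk in state $c+2$. Then use $c$-arrows to convert their whole connected component of state $c+2$. The number of sites in state $c+2$ has decreased, and we repeat.

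On $O$, induction on $j$ now shows that $B(3Ku_{j+1})$ contains no $c+2$ at any time of $[u_j,u_{j+1}]$ after $u_0+1$. So the origin never meets its predator. □

PROOF OF PROPOSITION 12. We first claim that
$$q_c(t)\le t^{-N}\quad\Longrightarrow\quad c+1\text{ dominates at time }t,\ \text{ or }\ c+2\text{ dominates at time }t^4. \tag{1}$$
Indeed, a configuration without $c$ is $(c+1,\sqrt t)$-safe. If $c+1$ does not dominate at time $t$, Lemma 14 gives $q_{c+1}(t^4)\le t^{-5}$. By locality and a union bound, $q_c(t^4)\le t^{-5}$ as well. This proves (1).

In particular, some state $c$ dominates at some time. By Lemma 15, there is a time $u$, no earlier than this one, such that $c$ dominates at $u$ but not at $t=u^+$. Apply Lemma 13, and then Lemma 14 with $n=N'$. At time $H=t^4$, with probability at least $1-H^{-N}$, the ball $B(H)$ is safe and contains no $c$.

If $c\in\{0,2\}$, it contains no $c-1$ either, so $c+1$ dominates at time $H$. If $c=1$, then $q_1(H)\le H^{-N}$, and by (1) either $2$ or $0$ dominates later. Thus $0$ is followed by $1$, $1$ is followed by $2$ or $0$, and $2$ is followed by $0$. Both $0$ and $1$ recur.

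Finally, if $c$ dominates at time $u$, locality and a union bound show that the origin is in state $c$ throughout $[u,u^+]$ with probability at least $1-u^{-1/2}$. □

3.3. *Dimension one.*

**Proposition 16.** *If $d=1$ and $\beta_0<\beta_1<\beta_2$, the rates are $K$-settling for some $K$.*

PROOF. By Lemma 11, only (S1) remains. Constants in this proof may depend on the rates.

A *front* is an edge between two different states $c'$ and $c'-1$. Its *velocity* is $\beta_{c'}$ if $c'$ is on the left, and $-\beta_{c'}$ otherwise. It follows the $c'$-arrows in that direction until it is involved in a *collision*, which replaces two fronts by at most one.

Outside an event of probability smaller than any power of $u$, the following hold up to time $u^{5/4}$. All fronts at time $t$ lie in an interval of length $O(u+t)$. Every trajectory in that region that follows the arrows of one type in one direction, from any starting point and time, stays within $\rho=u^{3/4}$ of its mean.

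Say that two consecutive fronts *converge* if the left one has the larger velocity. If they are at distance $g$, one of them then collides within time $O(g+\rho)$. Consecutive fronts never have equal velocities, and there are six velocities. So any seven consecutive fronts include a converging pair.

Suppose that there are $n\ge7$ fronts at time $t$. Form $\lfloor n/7\rfloor$ disjoint groups of seven consecutive fronts. At least $n/28$ groups have length $O((u+t)/n)$. Hence at least $n/56$ collisions occur before a time $t'$ with
$$u+t'\le(u+t)\big(1+O(1/n)+O(\rho/u)\big).$$
Iterate. The values of $n$ decrease geometrically, so there are $O(\log u)$ rounds and $\sum1/n$ is bounded. After a time $O(u)$, at most six fronts remain.

Now take seven consecutive time intervals of the form $[t,\Gamma(u+t)]$, with $\Gamma$ a large constant. One of them contains no collision. In it no pair converges, so the velocities increase from left to right. At its end the fronts are more than $2u$ apart, and they go on separating. Thus, at a deterministic time $O(u)$, the velocities are increasing and the fronts are more than $u$ apart.

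Read the states from the left. Across the left-moving fronts they are $c,c+1,\dots,c+i$, with $\beta_{c+1}>\dots>\beta_{c+i}$. Since $\beta_0<\beta_1<\beta_2$, either $i\le1$, or $i=2$ and $c=1$. The same holds from the right, and both readings end in the same state. The sequence of states is therefore
$$(c),\qquad(c,c+1,c)\qquad\text{or}\qquad(1,2,0,2,1).$$
In each case the configuration is $(c,u)$-safe. □

3.4. *Long lines of state 1.* From now on $d$ is arbitrary. Rescaling time, we take
$$\beta_0=s,\qquad\beta_1=1,\qquad\beta_2=f.$$
Constants are chosen in the following order: a large exponent $\alpha$ and a large $F$, both depending only on $d$; then any $f\ge F$; then a large scale $r_0$; and finally a small $s$.

Put $M=100C_0$, $r_{k+1}=r_k^{3/2}$, and
$$a_k=3+\sum_{j<k}r_j^{-1/4},\qquad b_k=\frac1{16C_0}+\sum_{j<k}r_j^{-1/4}.$$
We take $r_0$ so large that $a_k\le4$ and $b_k\le1/(8C_0)$.

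A ball is *full* when all its sites are in state $1$. Our aim is to show that a long 1-line always leaves a large full ball behind it. Let $P_k$ be the event that, with $(r,a,b)=(r_k,a_k,b_k)$, the following hold for all $t\in[0,r]$:

(i) if the origin is in state $1$ during $[t,t+(a+b)r]$, then $B(r)$ is full at time $t+ar$;

(ii) for all $\theta\in[r,10r]$, if a 1-line starts from the origin at time $t$ and lasts for a time $M\theta$, then $\xi_{t+\theta}(0)=1$.

This event is determined by time $11Mr$.

**Lemma 17.** *From any initial configuration, $P_k$ fails with probability at most $r_k^{-\alpha}$.*

PROOF. *Initial scale.* Let $r=r_0$ and $n=\lceil30C_0r\rceil$. Up to time $12r$, we may assume the following:
- no 0-arrow points into $B(n)$;
- no 1-path from the origin makes $n$ jumps;
- 1-arrows traverse a fixed geodesic from the origin to each $y\in B(r)$ within time $3r$, from any starting time;
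- 2-arrows traverse every walk of at most $n$ steps that starts or ends at the origin within time $b_0r$, from any starting time.

For a given starting time, the last item fails with probability at most $2(n+1)(4d)^ne^{-fb_0r/2}$. This is exponentially small in $r$ when $F$ is large. The second and third items also fail with exponentially small probability, and the first with probability $O(sr^{d+1})$. The total is at most $r^{-\alpha}$.

In $B(n)$, state $2$ is now permanent and no site turns into $0$.

For (i), suppose that $y\in B(r)$ is not in state $1$ at time $t+3r$. Let $z$ be the first site of its geodesic that is not in state $1$ at that time. The earlier sites have never been in state $2$. So the traversal started at time $t$ has carried state $1$ up to $z$, and $z$ must be in state $2$. The 2-arrows bring this state back to the origin within time $b_0r$, a contradiction.

For (ii), suppose that the origin is in state $2$ at time $t+\theta$. From that time, traverse with 2-arrows the walk followed by the 1-line up to time $t+\theta+r$. The traversal ends before that time, so it catches up with the line. Until then it only enters sites already visited by the line, which are not in state $0$. It therefore brings state $2$ to the current position of the line, a contradiction.

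*Induction step.* Write $(r,a,b)=(r_k,a_k,b_k)$ and $R=r_{k+1}$. Consider the translates of $P_k$ by the points $(x,nr)\in B(r^3)\times[0,r^3]$, with $n$ an integer. There are at most $r^{3d+3}$ of them. By the Markov property, the probability that two translates starting more than $11Mr$ apart both fail is at most
$$r^{2(3d+3-\alpha)}\le R^{-\alpha}/2 .$$
We exclude this event. There is then a time interval $Z$ of length $12Mr$ such that (i) and (ii) hold at scale $r$, at every site of the region, for all $t\notin Z$.

At a cost exponentially small in $r$, we also assume the *speed limit*: in this region, every $c$-path moves by at most $C_0\beta_c\tau+r/2$ in time $\tau$. All sites and times used below lie well inside the region. We derive three deterministic facts.

**Bridging.** *Let $w\ge r$. If $B(x,w)$ is full at time $\tau$, and $x$ is in state $1$ at a time $\tau'\in[\tau,\tau+w/(2C_0s)]$, then $x$ is in state $1$ throughout $[\tau,\tau']$.*

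Otherwise $x$ has gone through state $0$. The ancestor of this $0$ at time $\tau$ lies outside $B(x,w)$, which violates the speed limit.

**Spreading.** *Put $L=12M+7$. If $x$ is in state $1$ during $[t,t']$ and $|y-x|\le n\lfloor r\rfloor$, then $y$ is in state $1$ during $[t+nar+Lr,\ t'-nbr-Lr]$.*

First take $n=1$. By (i), $y$ is in state $1$ at all times of $J=[t+ar,t'-br]$ outside $Z+ar=[z_1,z_2]$. Let $Z'=[z_1-6r,z_2+r]$, which has length $Lr$.

Suppose that $Z'\subset J$. Applying (i) at $y$ from time $z_1-6r\notin Z$ shows that $B(y,r)$ is full shortly before $z_1$. Since $y$ is in state $1$ at time $z_2+r$ and $s$ is small, bridging shows that $y$ is in state $1$ on all of $J$. If $Z'\not\subset J$, we replace $J$ by $J\setminus Z'$, which is still an interval.

Now iterate along a chain of $n$ sites. Once $Z'$ has been removed, all later intervals avoid it, so the loss $Lr$ occurs at most once.

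**Following a line.** *If $\gamma$ is a 1-line on an interval $[t,t+T]$ that avoids $Z$, and $T\ge100Mr$, then the site $\gamma(t)$ is in state $1$ during $[t+r,t+2T/3]$.*

Put $h=r/(2C_0)$, $t_j=t+jh$ and $x_j=\gamma(t_j)$, so that $|x_{j+1}-x_j|\le r$. Let $n$ be the largest index with $t_n+10Mr\le t+T$. By (ii), $x_j$ is in state $1$ during $[t_j+r,t_j+10r]$ for all $j\le n$.

We claim that it remains so until time $\omega_j=t_n+10r-(n-j)br$. This is true for $j=n$. If it is true for $j+1$, then by (i) the site $x_j$ is in state $1$ during $[t_{j+1}+r+ar,\omega_j]$. As $t_{j+1}+r+ar\le t_j+10r$, the claim follows. Since $br\le h/4$,
$$\omega_0\ge t+\tfrac34(T-10Mr)\ge t+2T/3 .$$

We can now prove $P_{k+1}$. For (i), use spreading with $n=\lceil R/\lfloor r\rfloor\rceil$. The additive losses are $O(r)$, whereas $(a_{k+1}-a)R=(b_{k+1}-b)R=r^{5/4}$.

For (ii), let $\theta\in[R,10R]$, and shift time so that the line $\gamma$ runs during $[0,M\theta]$. If $Z$ avoids $[0,2\theta]$, following the line on that interval is enough.

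Otherwise put $\sigma=\sup Z+r\in[r,3\theta]$. Following the line on $[\sigma,M\theta]$ shows that the site $\gamma(\sigma)$ is in state $1$ during $[\sigma+r,2M\theta/3]$. Moreover, $|\gamma(\sigma)|\le2C_0\sigma$. By spreading, the origin is in state $1$ during
$$[13C_0\sigma+Lr,\ 40C_0\theta].$$
This interval is nonempty, and it contains $\theta$ if $\sigma\le\theta/(14C_0)$.

If $\sigma>\theta/(14C_0)$, then $[0,0.9\sigma]$ avoids $Z$. Following the line there shows that the origin is in state $1$ during $[r,0.6\sigma]$. By spreading, $B(\sigma/20)$ is full at time $0.3\sigma$. As $s$ is small, we can bridge from that time to $40C_0\theta$. So the origin is in state $1$ during $[r,40C_0\theta]$, which contains $\theta$. □

Let $G_k$ be the event that the speed limit and all the above translates of $P_k$ hold in $B(r_k^3)\times[0,r_k^3]$. It fails with probability at most $r_k^{3d+4-\alpha}$. On $G_k$, the three facts hold with $Z=\emptyset$. Following a line and then spreading gives:

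**Corollary 18** (Survival implies growth). *On $G_k$, and well inside its region, if a 1-line starts from $x$ at time $t$ and lasts for a time $T\ge100Mr_k$, then $B(x,T/10)$ is full at time $t+T/2$.*

3.5. *Moving lines of state 2.* We must also rule out a population of 2's that lives on the fringe of a growing colony of 1's without destroying it. Put $\Lambda=300C_0$.

**Definition 19** (Scar). *A* scar *of size $w$ is a pair $(y,\tau)$ such that $B(y,w)$ is full at time $\tau$ and $y$ is not in state $1$ at time $\tau+\Lambda w$.*

Whenever bridging applies, $y$ then stays out of state $1$ during
$$[\tau+\Lambda w,\ \tau+w/(2C_0s)]. \tag{2}$$

**Lemma 20** (Doubling). *On $G_k$, and well inside its region, a scar $(y,\tau)$ of size $w\ge5Mr_k$ with $\tau\ge20w$ yields a scar $(y',\tau-10w)$ of size $2w$, with $|y'-y|\le21C_0w$.*

PROOF. Let $y'$ be the ancestor of $(y,\tau)$ at time $\tau-20w$. The distance bound follows from the speed limit. By Corollary 18, $B(y',2w)$ is full at time $\tau'=\tau-10w$.

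Suppose that $y'$ is in state $1$ at time $\tau'+2\Lambda w$. By bridging, it is in state $1$ during $[\tau+\Lambda w/2,\tau+3\Lambda w/2]$. By Corollary 18, $B(y',\Lambda w/10)$ is full at time $\tau+\Lambda w$. This ball contains $y$, a contradiction. □

For $k\ge1$ put $\eta_k=\sum_{1\le j<k}r_j^{-1/4}\le1/10$. With $r=r_k$, let $Q_k$ be the event that the following implication holds:

> if a 2-line $\gamma$ on $[0,2r]$ starts from the origin and $|\gamma(2r)-\gamma(r)|>\eta_kr$, then there is a scar $(y,\tau)$ with size in $[r/100,r/50]$, $|y|\le4C_0fr$ and $\tau\in[0,2r]$.

This event is determined by time $\Lambda r$.

**Lemma 21.** *From any initial configuration, $Q_k$ fails with probability at most $r_k^{-\alpha/4}$.*

PROOF. *Initial scale.* Let $r=r_1$ and assume $G_0$. As in Lemma 17, we may also assume that in $B(r^2)\times[0,r^2]$:
- there is no 0-arrow;
- 1-paths make at most $30C_0r$ jumps in time $2r$;
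- 2-arrows traverse every walk of at most that length within time $r$.

If $\gamma(2r)\ne\gamma(r)$, then $\gamma$ invades a site $z$ in state $1$ at a time in $(r,2r]$. Let $y$ be the ancestor of this $1$ at time $0$. By Corollary 18, $B(y,r/10)$ is full at time $r/2$.

No site visited by the ancestral line has returned to state $0$. The 2-arrows therefore carry state $2$ backwards along it, from $z$ to $y$, by time $3r$. Thus $(y,r/2)$ is a scar of size $r/100$. The speed limit gives $|y|\le4C_0fr$.

*Induction step.* Let $r=r_k$ and $R=r_{k+1}$. Assume $G_{k-1}$, whose region is $B(r^2)\times[0,r^2]$. Assume also that the failing translates of $Q_k$ by points $(x,nr)$ of this region all start within a time interval of length $\Lambda r$. For large $\alpha$, the excluded probability is at most
$$r_{k-1}^{3d+4-\alpha}+r^{2(2d+2-\alpha/4)}\le R^{-\alpha/4}.$$

Suppose that $|\gamma(2R)-\gamma(R)|>\eta_{k+1}R=\eta_kR+r^{5/4}$. Cut $[R,2R]$ into intervals $[nr,(n+1)r]$ and two end pieces. To each such interval, associate the translate of $Q_k$ by $(\gamma((n-1)r),(n-1)r)$.

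The end pieces and the intervals with a failing translate contribute $O(fr)<r^{5/4}$ to the displacement. In some other interval, $\gamma$ therefore moves by more than $\eta_kr$. This gives a scar of size in $[r/100,r/50]$, at a time in $[R-r,2R]$ and within distance $3C_0fR$ of the origin.

Double it until its size lies in $[R/100,R/50]$. Its time decreases by at most $R/5$ in total, so Lemma 20 applies at every step. Its position moves by at most $C_0R$. The resulting scar has the properties required by $Q_{k+1}$. □

3.6. *Settling in every dimension, and end of the proof.*

**Proposition 22.** *For $f\ge F$ and all small enough $s$, the rates $(s,1,f)$ are $s^{-2}$-settling.*

PROOF. Put $K=s^{-2}$. Lemma 11 gives (S2). For (S1), let $u\ge K$ and choose $k$ with $r_{k+1}\le u<r_{k+2}$. Put $r=r_{k+1}$.

Assume $G_k$, together with all translates of $Q_{k+1}$ by points $(x,nr)$ of its region. This region has size $r_k^3\in[u^{4/3},u^2]$. For large $\alpha$, the excluded probability is at most $u^{-\alpha/7}\le u^{-A}/2$.

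Put $T=100C_0fu$ and $T'=15C_0fT$. Since $s$ is small, 0-lines move by at most $2u$ before time $2T'$. Suppose that $\xi_0\equiv c$ outside $B(u)$.

*Case $c=2$.* The 0's stay in $B(3u)$, and so do the 1's, which only invade 0's. By Corollary 18, a $1$ present at time $T$ would imply a full ball of radius $T/10>3u$. So there is no $1$ at time $T$.

*Case $c=1$.* Again the 0's stay in $B(3u)$. Let $\Sigma=\{y:|y|=\lceil6u\rceil\}$. A site of $\Sigma$ that leaves state $1$ stays in state $2$ until time $2T$.

Suppose that all of $\Sigma$ is in state $1$ at time $T$. Then it has always been, and nothing has changed outside it. Corollary 18, applied to a site of $\Sigma$, shows that the inside is full at time $T/2$. So the configuration is identically $1$.

Otherwise some $y\in\Sigma$ is in state $2$ at time $T$. By Corollary 18, no 1-line starting in $B(6u)$ at time $0$ lasts until time $2T$. The 1-lines starting outside $B(6u)$ cannot move, as they have no neighbouring $0$. Hence $B(6u)$ contains no $1$ at time $2T$.

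In both situations $\xi_{2T}$ is $(1,u)$-safe.

*Case $c=0$.* We claim that there is no $2$ at time $T$, or no $1$ at time $2T'$. Suppose that both are present. Let $\gamma$ be the ancestral line of the $2$, and let $x\in B(u)$ be the ancestor of the $1$ at time $0$. By Corollary 18,
$$B(x,t/5)\text{ is full at time }t,\qquad\text{for all }t\in[T,T']. \tag{3}$$
In particular, $|\gamma(T)-\gamma(0)|>T/5-2u$.

The intervals $[nr,(n+1)r]$ contained in $[2u,T]$ cover $[0,T]$ except for a duration of at most $4u$. During that remaining time $\gamma$ moves by at most $5C_0fu$. So in one of these intervals it moves by more than $r/10\ge\eta_{k+1}r$.

By $Q_{k+1}$ there is a scar at a time in $[u,T]$. Doubling it if necessary, we obtain a scar $(y,\tau)$ of size in $[u/100,u/50]$, with $\tau\le T$ and $|y|\le2C_0fT$. Since $s$ is small, (2) shows that $y$ is not in state $1$ at time $T'$. But $|y-x|\le T'/5$, which contradicts (3). The claim follows.

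If there is no $1$ at time $2T'$, the remaining 2's lie in a ball of radius $O(u)$, where the constant depends on $d$ and $f$. They can no longer spread, and the 0's are permanent. By Lemma 2(b), the 0's fill this ball within time $O(u/s)$, except with probability exponentially small in $u$. In both situations there is no $2$ at time $Ku$. □

PROOF OF THEOREM 6. Put $u=1/s$, $K=u^2$ and $t=K^D$. By Proposition 22 the rates are $K$-settling. We check that $q_1(t)\le t^{-N}$.

Choose $k$ with $r_{k+1}\le u<r_{k+2}$. On $G_k$, a 1-line from the origin during $[0,2u]$ forces $B(u/5)$ to be full at time $u$. However, each site independently starts in state $2$ and receives no 0-arrow before time $u$, with probability $p_2e^{-2d}$. Summing over the possible ancestors of a $1$ in $B(t)$ gives
$$q_1(t)\le O\big((Kt)^d\big)\Big(u^{-\alpha/3}+(1-p_2e^{-2d})^{u/5}+e^{-t}\Big).$$
Since $D$ depends only on $d$, we may take $\alpha>6(D+1)(N+d)$. The right-hand side is then at most $t^{-N}$ for small $s$. By Proposition 12, the system oscillates. The rescaling of time is absorbed by the difference between the exponents $1/(3d)$ and $1/(4d)$.

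It remains to treat state $2$. By Proposition 12 and Lemma 15, there are arbitrarily large times $v$ such that $1$ dominates at $v$ but not at $t=v^+$. We take limits along these times.

Let $\Delta$ be the distance from the origin to the nearest site not in state $1$ at time $t$. Let $\rho$ be the least integer with $\mathbb P(\Delta\le\rho)\ge1/2$. Domination at $v$ and locality give $\rho/t\to\infty$, and the proof of Lemma 14 gives $\rho\le t^3$.

Fix an integer $\lambda$. The ball $B(3\lambda\rho)$ contains $\lambda$ asymptotically independent translates of $B(\rho)$. Likewise, $B(\rho-1)$ contains $\lambda$ such translates of $B(\rho/(3\lambda))$. Therefore
$$\mathbb P\big(\rho/(3\lambda)<\Delta\le3\lambda\rho\big)\ge2^{-1/\lambda}-2^{-\lambda}-o(1).$$

On this event, consider the origin at time $t+7\lambda\rho/f$. Up to an event of probability $o(1)$, it is not in state $1$, by Lemma 13 and (S2). If $s\le1/(21C_0\lambda^2)$, it is not in state $0$ either, by Lemma 2(a). Choosing $\lambda$ with $2^{-1/\lambda}-2^{-\lambda}\ge1-\varepsilon$ before choosing $s$ ends the proof. □

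PROOF OF THEOREM 7. Take $K$ from Proposition 16 and $t=K^D$. By locality, $q_c(t)\le O((Kt)^d)(p_c+e^{-t})$. This is at most $t^{-N}$ when $p_c$ is small, so Proposition 12 applies. □

PROOF OF COROLLARY 8. Suppose that $c$ dominates at time $u$ on $\mathbb Z^d$, and take $L=\lceil5Ku\rceil$. The torus is covered by $O(K^d)$ balls of radius $u$. By locality, the law of each ball at time $u$ is the same as on $\mathbb Z^d$, up to an exponentially small error. So the torus is entirely in state $c$ with probability $1-O(K^d/u)$. By Proposition 12, this applies to both $c=0$ and $c=1$ for arbitrarily large $u$. □

## 4. Conclusion.

*Other rates.* Our method depends on the cyclic order of the rates. If $\beta_0<\beta_2<\beta_1$, the one-dimensional pattern $(0,2,1,0)$ has three fronts with increasing velocities. All three species can then travel together forever, and (S1) fails. We do not know the limit behaviour in that order.

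We also leave open the case of equal rates and unequal initial densities, which is the closest continuous-time analogue of the probabilistic automaton of [9]. Theorem 7 shows that a convergence theorem for all densities at equal rates would not be stable under small changes of the rates.

*The third species.* For fixed rates, we have not decided whether $\delta_2$ is also a limit point. This depends on whether the colonies of 2's that invade the 1's typically carry some 0's with them.

*Time scales.* The periods of domination that we construct last from $t$ to at least $t^{1+1/(4d)}$. Lemma 15 shows that they end, but gives no useful estimate of when. We expect the survivors of a takeover to be rarer than any power of the current time. If so, simulations could only ever display the first few turns of the cycle.

## References

[1] M. Berr, T. Reichenbach, M. Schottenloher and E. Frey. Zero-one survival behavior of cyclically competing species. *Phys. Rev. Lett.* 102 (2009), 048102.

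[2] M. Bramson and D. Griffeath. Flux and fixation in cyclic particle systems. *Ann. Probab.* 17 (1989), 26–45.

[3] R. Durrett. Coexistence in stochastic spatial models. *Ann. Appl. Probab.* 19 (2009), 477–496.

[4] R. Durrett, M. Junge and S. Tang. Coexistence in chase-escape. *Electron. Commun. Probab.* 25 (2020).

[5] R. Durrett and S. Levin. Spatial aspects of interspecific competition. *Theor. Popul. Biol.* 53 (1998), 30–43.

[6] E. Foxall and H. Lyu. Clustering in the three and four color cyclic particle systems in one dimension. *J. Stat. Phys.* 171 (2018), 470–483.

[7] L. Frachebourg, P. L. Krapivsky and E. Ben-Naim. Spatial organization in cyclic Lotka-Volterra systems. *Phys. Rev. E* 54 (1996), 6186–6200.

[8] P. Gács. Reliable cellular automata with self-organization. *J. Stat. Phys.* 103 (2001), 45–267.

[9] B. Hellouin de Menibus and Y. Le Borgne. Asymptotic behaviour of the one-dimensional "rock-paper-scissors" cyclic cellular automaton. *Ann. Appl. Probab.* 31 (2021), 2420–2440.

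[10] B. Hellouin de Menibus and M. Sablik. Characterization of sets of limit measures of a cellular automaton iterated on a random configuration. *Ergodic Theory Dynam. Systems* 38 (2018), 601–650.

[11] B. Jahnel and C. Külske. A class of nonergodic interacting particle systems with unique invariant measure. *Ann. Appl. Probab.* 24 (2014), 2595–2643.

[12] T. M. Liggett. *Interacting Particle Systems*. Springer, 1985.

[13] R. M. May and W. J. Leonard. Nonlinear aspects of competition between three species. *SIAM J. Appl. Math.* 29 (1975), 243–253.

[14] T. S. Mountford. A coupling of infinite particle systems. *J. Math. Kyoto Univ.* 35 (1995), 43–52.

[15] D. Richardson. Random growth in a tessellation. *Proc. Cambridge Philos. Soc.* 74 (1973), 515–528.

[16] S. Venkat and M. Pleimling. Mobility and asymmetry effects in one-dimensional rock-paper-scissors games. *Phys. Rev. E* 81 (2010), 021917.
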